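\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\pf}{\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{A converse area law selects the extensive nonadditive entropy\\ of quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area law is usually an upper bound on the entropy of a block of linear size $L$. We prove a converse. In dimension $d\ge2$, every translation-invariant state of spins or oscillators that contains any entanglement has block von Neumann entropy at least $cL^{d-1}$. For finite-range spin Hamiltonians, the same bound holds for \emph{all} R\'enyi entropies of \emph{all} ground states, unless some ground state factorizes exactly across a lattice plane. No spectral gap is assumed. It follows that the nonadditive entropy $S_q$ is never extensive, for $q\ne1$, in an entangled homogeneous state. This disproves the Caruso--Tsallis conjecture in every dimension $d\ge2$. For entangled gapped states that obey the area law, exactly one of the Tsallis--Cirto entropies $S_{q,\delta}$ is extensive, the one with $q=1$ and $\delta=d/(d-1)$.
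\end{abstract}

\maketitle

Thermodynamics requires the entropy of a large piece of matter to be proportional to its volume, and statistical mechanics has to supply a functional of the microscopic state with this property. For a block $A$ of a quantum system, whose density matrix $\rho_A$ has nonzero eigenvalues $p_i$, the standard choice is the von Neumann entropy
\begin{equation}
S(A)=-\sum_i p_i\ln p_i .
\end{equation}
It is \emph{additive} for independent systems. We call an entropy \emph{extensive} in a given state if its value on the cube $\Lambda_L=\{1,\dots,L\}^d$, divided by $L^d$, stays bounded away from zero and infinity as $L\to\infty$. In ground states $S$ is typically not extensive, and follows instead the \emph{area law} $S\propto L^{d-1}$ \cite{ECP}.

Nonadditive entropies have been proposed to restore extensivity. The Tsallis entropy \cite{T88},
\begin{equation}
S_q=\frac{1-\Tr\rho_A^q}{q-1},
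\end{equation}
is the case $\delta=1$ of the family of Tsallis and Cirto \cite{TC},
\begin{equation}
S_{q,\delta}=\sum_i p_i\Big(\ln_q\frac1{p_i}\Big)^{\delta},\qquad \ln_q z=\frac{z^{1-q}-1}{1-q},
\end{equation}
where $\delta>0$ and $\ln_1=\ln$. Another proposal is the composable entropy $R_q^{\,d/(d-1)}$ \cite{group}, built from the R\'enyi entropy $R_q=\ln(\Tr\rho_A^q)/(1-q)$. Recall that $R_q$ is nonincreasing in $q$, that $R_1=S$, and that $R_\infty=-\ln p_{\max}$.

Using the formula of Calabrese and Cardy \cite{CC}, Caruso and Tsallis \cite{CT} found that $S_q$ is extensive in critical chains for an index $q<1$ fixed by the central charge. They gave numerical evidence for a similar index in a two-dimensional lattice of oscillators, and conjectured that one exists for area-law systems in every dimension. Tsallis and Cirto later argued, from the case of equal probabilities, that $S_{1,d/(d-1)}$ should be extensive for such systems. They left open whether other pairs $(q,\delta)$ might also serve.

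These questions turn on \emph{lower} bounds for the entropy. For example, Jensen's inequality shows that an extensive $S_q$ with $q<1$ requires $S=O(\ln L)$. So one needs to know how small the entropy of an entangled system can be when $d\ge2$. The general theory gives upper bounds. The area law holds for gapped chains \cite{Hastings} and, by a recent preprint, for gapped planar systems \cite{OAI}, although it can fail for $R_q$ with $q<1$ \cite{Kuwahara}. Lower bounds of at least area order are known for particular systems, such as gapped harmonic lattices \cite{PEDC,CEPD}, quasifree fermions \cite{fermions} and certain states of quantum fields \cite{HS}.

Here we prove general lower bounds. First, every entangled translation-invariant state, pure or mixed, has $S(\Lambda_L)\ge cL^{d-1}$. For pure states we also treat regions of arbitrary shape. Second, the largest eigenvalue of $\rho_A$ is exponentially small in the boundary area in every ground state of a finite-range spin Hamiltonian, unless some ground state factorizes exactly across a cut. This bounds all R\'enyi entropies from below, including those with $q>1$, which a lower bound on $S$ does not control. It needs neither a gap nor a homogeneous state, and it covers transverse-field Ising models with arbitrary couplings in every dimension. To our knowledge no bounds of this generality were available. We then use them to decide which of the entropies above can be extensive.

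\section{Homogeneous quantum lattices}

Each site of $\Zd$, $d\ge2$, carries a copy of one Hilbert space, which is finite-dimensional for spins and separable for oscillators. A state $\omega$ is a consistent family of density matrices $\rho_A$ on the finite sets $A$. It defines an expectation $\omega(a)$ for every bounded local operator $a$. The set of all states on the algebra of local operators is compact under convergence of expectations, and we use this topology throughout.

A state is \emph{pure} if it is not a mixture of two different states, and \emph{homogeneous} if it is translation invariant. Homogeneous states are assumed to have finite one-site entropy, so that all their block entropies are finite. A state is \emph{entangled} if some $\rho_A$ is not fully separable, that is, not a limit of mixtures of products of one-site states. It \emph{factorizes across} a set $\Gamma\subset\Zd$ if $\omega(ab)=\omega(a)\omega(b)$ whenever $a$ is supported in $\Gamma$ and $b$ outside it. We write $\partial A$ for the set of nearest-neighbor bonds with exactly one end in $A$.

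Hollands and Sanders \cite{HS} bounded the entanglement of quantum fields from below by adding the contributions of many small pairs of regions along the boundary. We use the same device with the squashed entanglement $E(X{:}Y)$. In finite dimensions this measure has the following properties:
\begin{enumerate}
\item It is at most half the mutual information $I(X{:}Y)$, and local channels do not increase it \cite{CW}.
\item It is superadditive: $E(X_1X_2{:}Y_1Y_2)\ge E(X_1{:}Y_1)+E(X_2{:}Y_2)$ \cite{CW}.
\item It is continuous \cite{AF}.
\item It vanishes only on separable states \cite{BCY}.
\end{enumerate}

For oscillators, let $P_R$ project onto the first $R$ levels, and define the one-site channel
\[
T_R(\tau)=P_R\tau P_R+\Tr[(1-P_R)\tau]\,|0\rangle\langle0| .
\]
For spins let $T_R$ be the identity. Then $T_R=T_RT_{R+1}$, and on any finite block the truncated state tends to the original one in trace norm. Let $B_R=\{-R,\dots,R\}^d$. Define $E_R(\omega,\Gamma)$ as the squashed entanglement between $B_R\cap\Gamma$ and $B_R\setminus\Gamma$, after $T_R$ has acted on every site. It is nondecreasing in $R$, and it depends on $\Gamma$ only through $B_R\cap\Gamma$. Finally, $\omega^x$ denotes the translate of $\omega$ that brings the site $x$ to the origin.

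\begin{lemma}\label{lem:sq}
(a) If the boxes $x_j+B_R$ are disjoint, then for every state and every finite $A$,
\begin{equation}\label{eq:sum}
S(A)\ge\sum_j E_R(\omega^{x_j},A-x_j).
\end{equation}
(b) Let $\mathcal C_\Gamma$ be the closed convex hull of the states that factorize across $\Gamma$. If $E_R(\omega,\Gamma)=0$ for all $R$, then $\omega\in\mathcal C_\Gamma$. Every extreme point of $\mathcal C_\Gamma$ factorizes across $\Gamma$.
\end{lemma}

\pf (a) Let $X$ and $Y$ be the parts of the union of the boxes that lie inside and outside $A$. Then $2S(A)\ge I(A{:}Y)\ge I(X{:}Y)$. Truncation does not increase the mutual information, so properties 1 and 2 give Eq.~(\ref{eq:sum}).

(b) By property 4, every $\rho_F$ with $F$ finite is a trace-norm limit of finite mixtures of products across $\Gamma$. Extend these mixtures by a fixed product state outside $F$, and let $F$ grow. This shows that $\omega\in\mathcal C_\Gamma$. The factorizing states form a compact set, which by Milman's theorem contains every extreme point of its closed convex hull. \eop

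In particular, a pure state that lies in $\mathcal C_\Gamma$ factorizes across $\Gamma$. Hence a pure state is entangled unless it is a product over the sites.

\begin{theorem}\label{thm:pure}
Let $\omega$ be pure and homogeneous. There is a subgroup $G\subseteq\Zd$ such that $\omega$ is the tensor product of its restrictions to the cosets of $G$, and such that each nonzero $v\in G$ has a constant $c_v>0$ with
\begin{equation}\label{eq:pure}
S(A)\ge c_v\,\big|\{x\in A:\ x+v\notin A\}\big|
\end{equation}
for every finite $A$. Thus $S(\Lambda_L)\ge cL^{d-1}$ for all $L$, unless $\omega$ is a product state. If $G=\Zd$, then $S(A)\ge c|\partial A|$ for every finite $A$.
\end{theorem}

\pf Write $x\sim y$ if every set across which $\omega$ factorizes contains both sites or neither. This equivalence relation is translation invariant, so its classes are the cosets of a subgroup $G$. The classes that meet a finite set $F$ are separated from one another by finitely many factorizing sets. Applying these factorizations in turn shows that $\rho_F$ is a product over the classes.

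Fix a nonzero $v\in G$. The family $\mathcal K=\{\Gamma:\,0\in\Gamma,\ v\notin\Gamma\}$ is compact in the product topology of $\{0,1\}^{\Zd}$. The state $\omega$ factorizes across no member of $\mathcal K$, and it is pure. By Lemma~\ref{lem:sq}(b), the increasing open sets $\{\Gamma:E_R(\omega,\Gamma)>0\}$ therefore cover $\mathcal K$, and so one of them does. For that $R$, the function $E_R(\omega,\cdot)$ takes finitely many values. Hence it is at least some $\eta>0$ on $\mathcal K$.

Every site $x$ counted in Eq.~(\ref{eq:pure}) has $A-x\in\mathcal K$. A fraction at least $(2R+1)^{-d}$ of these sites are congruent to one another modulo $2R+1$, and their boxes are disjoint. Equation~(\ref{eq:sum}) gives Eq.~(\ref{eq:pure}) with $c_v=\eta(2R+1)^{-d}$.

If $\omega$ is not a product, $G$ contains some $v\ne0$, and a whole face of $\Lambda_L$ leaves the cube under the shift $v$. For the last statement, sum over $v=\pm e_1,\dots,\pm e_d$. \eop

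The subgroup is needed. For a stack of independent chains, only the bonds along the chains contribute to the entropy.

Degenerate ground states are often mixed in the thermodynamic limit. Brand\~ao and Harrow \cite{BH} showed that weakly entangled ground states are close in energy to product states, by conditioning on the results of local measurements. We combine their conditioning argument with strong subadditivity \cite{LR} to obtain an exact alternative.

\begin{theorem}\label{thm:mixed}
Every entangled homogeneous state satisfies $S(\Lambda_L)\ge cL^{d-1}$ for some $c>0$ and all large $L$.
\end{theorem}

\pf Choose $m$ and $R$ so that the truncated state $\tilde\rho$ of $\Lambda_m$ is not fully separable. Let $\epsilon>0$ be its trace-norm distance from the fully separable states. Take $L=mn$, and tile $\Lambda_L$ by $N=n^d$ translates $F_1,\dots,F_N$ of $\Lambda_m$. For $z\in\Lambda_m$, let $U_z$ be the set of sites of $\Lambda_L$ congruent to $z$ modulo $m$.

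We first bound the entropy of these sublattices. By strong subadditivity and homogeneity, the entropy of a rectangular box is concave in each side length. Since it is nonnegative, it is also nondecreasing. Each layer of $\Lambda_L$ of unit thickness therefore has entropy at most $S(\Lambda_L)$. Now $U_z$ is the intersection of $d$ sets, each of which is a union of $n$ such layers. Strong subadditivity gives $S(V\cap V')\le S(V)+S(V')$, and hence
\begin{equation}\label{eq:sub}
S(U_z)\le d\,n\,S(\Lambda_L).
\end{equation}

Next, truncate every site and measure it with a fixed informationally complete measurement that has finitely many outcomes. Let $\xi_{jz}$ be the outcome at the site $F_j\cap U_z$. Write $\xi_j$ for the outcomes in $F_j$, $\xi_{<j}$ for those in earlier blocks, and $\xi_{\cdot z}$ for those in $U_z$. With $\mathsf H$ the Shannon entropy, put
\[
C=\sum_z\mathsf H(\xi_{\cdot z})-\mathsf H(\xi).
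\]
This is the relative entropy between the law of all outcomes and the product of its marginals on the $U_z$. Relative entropy does not increase under channels, so Eq.~(\ref{eq:sub}) gives
\begin{equation}\label{eq:Cup}
C\le\sum_zS(U_z)-S(\Lambda_L)\le d\,m^d n\,S(\Lambda_L).
\end{equation}
On the other hand, the chain rule and the decrease of entropy under conditioning give
\begin{equation}\label{eq:Cdown}
C\ge\sum_j\Big[\sum_z\mathsf H(\xi_{jz}|\xi_{<j})-\mathsf H(\xi_j|\xi_{<j})\Big].
\end{equation}

Let $\tau_j$ be the truncated state of $F_j$ conditioned on $\xi_{<j}$, and let $\tau_j'$ be the product of its one-site marginals. The bracket in Eq.~(\ref{eq:Cdown}) is the mean relative entropy between the outcome laws of $\tau_j$ and $\tau_j'$. The measurement of a block is an injective linear map in finite dimensions. By Pinsker's inequality, the bracket is therefore at least $\kappa\langle\|\tau_j-\tau_j'\|_1^2\rangle$, with $\kappa>0$ independent of $j$ and $n$. The mean of $\tau_j$ is $\tilde\rho$, and the mean of $\tau'_j$ is fully separable. By convexity the bracket is at least $\kappa\epsilon^2$. Comparison with Eq.~(\ref{eq:Cup}) yields
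\begin{equation}
S(\Lambda_{mn})\ge\frac{\kappa\epsilon^2}{d\,m^d}\;n^{d-1}.
\end{equation}
Monotonicity in $L$ covers the remaining sizes. \eop

\section{Quantum spin Hamiltonians}

A lower bound on $S$ gives no bound of the same order on $R_q$ for $q>1$, because a single large eigenvalue keeps these entropies small. Such entropies include $R_2$, which is obtained from two copies of the system, and $R_\infty$, which measures single-copy entanglement \cite{EC}. To control them we use the Hamiltonian.

Consider spins with $H=\sum_Zh_Z$, where $h_Z$ is Hermitian and supported in $Z$, the diameter of $Z$ in the sup norm is at most $r$, and $\|h_Z\|\le J$. A \emph{family} $\mathcal F$ is a set of such Hamiltonians, with common $r$, $J$ and local dimension, that is closed under translations and termwise limits. It is therefore compact. One translation-invariant Hamiltonian is a family, and so is the set of all realizations of a disordered model whose couplings range over a compact set.

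As usual, $\omega$ is a \emph{ground state} if
\begin{equation}\label{eq:gs}
\omega(a^\dagger[H,a])\ge0\quad\text{for all local }a.
\end{equation}
This includes all limits of finite-volume ground states, with any boundary conditions. Ground states are stationary, $\omega([H,a])=0$. They form a closed face of the state space: if a mixture is a ground state, so are its components \cite{BR}.

\begin{theorem}\label{thm:ham}
Let $\mathcal F$ be a family.

(a) Suppose that no ground state of a member of $\mathcal F$ factorizes across the half-space $\{x_1\le0\}$. Then there are $c>0$ and $L_0$ such that all ground states of all members satisfy
\begin{equation}
R_\infty(\Lambda_L)\ge cL^{d-1}\qquad(L\ge L_0).
\end{equation}

(b) Suppose that no such ground state factorizes across any $\Gamma\ne\emptyset,\Zd$. Then there is $c>0$ such that they all satisfy
\begin{equation}
R_\infty(A)\ge c\,|\partial A|
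\end{equation}
for every finite $A$.
\end{theorem}

The same bounds then hold for every $R_q$. The idea of the proof is that a large $p_{\max}$ would let us remove most of the entanglement across $\partial A$ at a small cost in energy per bond. Near a typical boundary point, the result would look like a factorizing ground state.

The entanglement is removed by tilting the state with a power of $\rho_A$. This tilt, and a quadratic energy estimate like Eq.~(\ref{eq:energy}) below, appear in Ref.~\cite{OAI}. There they are combined with a gap to bound the width of the entanglement spectrum. We include a proof of the version that we need.

\begin{lemma}\label{lem:tilt}
Let $\omega$ be a ground state, $A$ a finite set and $u>0$. Put $a=\rho_A^{u/2}$ and $\omega'(\cdot)=\omega(a\cdot a)/\omega(a^2)$. Then
\begin{align}
\omega(a[H,a])&\le g\,u^2|\partial A|\,\omega(a^2),\label{eq:energy}\\
S_{\omega'}(A)&\le(1+1/u)\,R_\infty(A).\label{eq:entropy}
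\end{align}
Here $R_\infty$ refers to $\omega$, and $g>0$ depends only on $d$, $r$, $J$ and the local dimension.
\end{lemma}

\pf By stationarity, the left side of Eq.~(\ref{eq:energy}) is the sum of $\omega(ah_Za-\frac12\{a^2,h_Z\})$ over the sets $Z$ that meet $A$. Purify the state of a finite region containing all these sets. Write the purification in Schmidt form as $\sum_i\sqrt{p_i}\,|i\,i'\rangle$, where $|i\rangle$ belongs to $A$. The contribution of $Z$ is
\begin{equation}\label{eq:term}
-\frac12\sum_{i,j}\sqrt{p_ip_j}\,\big(p_i^{u/2}-p_j^{u/2}\big)^2\langle i\,i'|h_Z|j\,j'\rangle .
\end{equation}
If $Z\subset A$, the matrix element is diagonal and the contribution vanishes.

Otherwise, expand $h_Z=\sum_kb_k\otimes b'_k$ across the cut in matrix units, so that $\sum_k\|b_k\|\|b'_k\|$ is bounded by a constant. If $p_j=p_ie^{-t}$ with $t\ge0$, then
\[
\sqrt{p_ip_j}\,\big(p_i^{u/2}-p_j^{u/2}\big)^2\le u^2p_i^{1+u}\,\frac{t^2}{4}e^{-t/2}\le u^2p_i^{1+u}.
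\]
In all cases this weight is therefore at most $u^2(p_i^{1+u}+p_j^{1+u})$. By the Cauchy--Schwarz inequality, every row sum and every column sum of $|\langle i|b_k|j\rangle\langle i'|b'_k|j'\rangle|$ is at most $\|b_k\|\|b'_k\|$. Since $\omega(a^2)=\sum_ip_i^{1+u}$, the modulus of (\ref{eq:term}) is at most $u^2\omega(a^2)\sum_k\|b_k\|\|b'_k\|$. The number of sets $Z$ that cross the cut is at most a constant times $|\partial A|$. This proves Eq.~(\ref{eq:energy}).

In the state $\omega'$, the block has eigenvalues $p_i'=p_i^{1+u}/\omega(a^2)$. Positivity of the relative entropy gives $-\sum_ip_i'\ln p_i\ge S_{\omega'}(A)$. Hence
\begin{align*}
S_{\omega'}(A)&=-(1+u)\sum_ip_i'\ln p_i+\ln\omega(a^2)\\
&\ge(1+u)S_{\omega'}(A)+(1+u)\ln p_{\max},
\end{align*}
which is Eq.~(\ref{eq:entropy}). \eop

\emph{Proof of Theorem~\ref{thm:ham}.} For an arbitrary state $\varphi$, let
\begin{equation}
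W_R(H,\varphi)=\max_{\mathcal E}\ \varphi\big(H-\mathcal E(H)\big)
\end{equation}
be the largest energy that a channel on $B_R$ can extract. Here $\mathcal E(\cdot)=\sum_KK^\dagger\cdot K$, where the operators $K$ are supported in $B_R$ and $\sum_KK^\dagger K=1$. Only the terms of $H$ that meet $B_R$ contribute. Thus $W_R$ is continuous in $(H,\varphi)$, nonnegative, and nondecreasing in $R$.

If $W_R(H,\varphi)=0$ for all $R$, then $\varphi$ is a ground state (compare Ref.~\cite{BKR}). Indeed, unitary channels near the identity give $\varphi([H,b])=0$ for all local $b$. The channels $e^{t\mathcal L}$, with $\mathcal L(\cdot)=b^\dagger\cdot b-\frac12\{b^\dagger b,\cdot\}$, give $\varphi(\mathcal L(H))\ge0$. Equation~(\ref{eq:gs}) follows from the identity $b^\dagger[H,b]=\mathcal L(H)+\frac12[H,b^\dagger b]$.

\emph{Step 1: a local inequality.} In case (a), let $\mathcal K$ consist of the half-space alone. In case (b), let $\mathcal K$ consist of all $\Gamma$ that contain the origin and omit one of its neighbors. We claim that there are $R$ and $\eta>0$ such that
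\begin{equation}\label{eq:local}
E_R(\varphi,\Gamma)+W_R(H,\varphi)\ge\eta
\end{equation}
for all $H\in\mathcal F$, all $\Gamma\in\mathcal K$ and all states $\varphi$.

The left side is a continuous function on a compact set, and it is nondecreasing in $R$. If the claim failed, its zero sets would be nonempty, closed and nested. They would have a common point $(H,\Gamma,\varphi)$. This $\varphi$ would be a ground state of $H$, and it would lie in $\mathcal C_\Gamma$ by Lemma~\ref{lem:sq}(b). The ground states of $H$ in $\mathcal C_\Gamma$ would then form a nonempty closed face of $\mathcal C_\Gamma$. By the Krein--Milman theorem this face has an extreme point, which is also extreme in $\mathcal C_\Gamma$. That point is a ground state that factorizes across $\Gamma$, contrary to the hypothesis.

\emph{Step 2: boxes along the boundary.} Call $x$ good if $A-x$ agrees on $B_R$ with a member of $\mathcal K$. In case (a), with $A=\Lambda_L$ and $L\ge4R$, the face $x_1=L$ contains at least $(L/2)^{d-1}$ good sites. In case (b) there are at least $|\partial A|/2d$ good sites. Keep the most populated congruence class modulo $2R+r+1$. This leaves good sites $x_1,\dots,x_n$, with $n\ge\kappa|\partial A|$ for a constant $\kappa>0$, such that no term of $H$ meets two of the boxes $x_j+B_R$.

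\emph{Step 3: summation.} Let $\omega$ be a ground state of $H$, and take $a$ and $\omega'$ from Lemma~\ref{lem:tilt}. Let $W_j$ be the largest energy that can be extracted from $\omega'$ in box $j$. Let $\mathcal E$ be the product of the optimal channels, with Kraus operators $K$. No term meets two boxes, so $\omega'(H-\mathcal E(H))=\sum_jW_j$. Applying Eq.~(\ref{eq:gs}) to each operator $Ka$ gives
\begin{align*}
0&\le\sum_K\omega\big(aK^\dagger[H,Ka]\big)\\
&=\omega(a^2)\,\omega'\big(\mathcal E(H)-H\big)+\omega(a[H,a]).
\end{align*}
By Eq.~(\ref{eq:energy}), $\sum_jW_j\le gu^2|\partial A|$.

Now apply Eq.~(\ref{eq:local}) to the translates of $\omega'$ and $H$ at each $x_j$, and sum over $j$. Equations~(\ref{eq:sum}) and (\ref{eq:entropy}) give
\begin{equation}
\eta\kappa|\partial A|\le(1+1/u)R_\infty(A)+gu^2|\partial A| .
\end{equation}
The choice $u^2=\eta\kappa/2g$ yields
\[
R_\infty(A)\ge\frac{u}{1+u}\,\frac{\eta\kappa}{2}\,|\partial A| ,
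\]
which proves both statements. \eop

The ground-state property of $\omega$ was used only within distance $R$ of $A$. The same bounds therefore hold for ground states of finite samples, with arbitrary boundary conditions, whenever $A$ is farther than $R+r$ from the edge. For a ground-state vector of such a sample, every unit vector of Schmidt rank $\chi$ across the cut has squared overlap with it at most $\chi p_{\max}\le\chi e^{-c|\partial A|}$.

The hypothesis of Theorem~\ref{thm:ham} cannot be replaced by that of Theorem~\ref{thm:mixed}. Take a stack of independent Majumdar--Ghosh chains \cite{MG}, and mix its two columnar singlet coverings with equal weights. This ground state is homogeneous. It is entangled, since a bond along a chain is a singlet with probability $5/8$. Yet $p_{\max}\ge1/2$ for every cube of even side. We now verify the hypothesis in two broad classes.

\begin{corollary}\label{cor:unique}
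If a translation-invariant finite-range spin Hamiltonian has a unique ground state on $\Zd$, and this is not a product state, then $R_\infty(\Lambda_L)\ge cL^{d-1}$ for large $L$.
\end{corollary}

\pf The state is homogeneous. If it factorized across a half-space normal to each axis, it would factorize across all their translates, and so would be a product. Hence Theorem~\ref{thm:ham}(a) applies after relabeling the axes. \eop

\begin{corollary}\label{cor:ising}
Fix $0<\epsilon\le1$, and consider
\begin{equation}
H=\sum_{\langle xy\rangle}J_{xy}\sigma^3_x\sigma^3_y+\sum_x\big(\lambda_x\sigma^1_x+\mu_x\sigma^3_x\big),
\end{equation}
with $\epsilon\le|J_{xy}|\le1$, $\epsilon\le|\lambda_x|\le1$ and $|\mu_x|\le1$. There is $c(\epsilon,d)>0$ such that every ground state satisfies $R_\infty(A)\ge c|\partial A|$ for every finite $A$.
\end{corollary}

\pf These Hamiltonians form a family. Let $\omega$ be a ground state. The form $(a,b)=\omega(a^\dagger[H,b])$ is positive, and
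\[
(\sigma_x^3,\sigma_x^3)=-2\lambda_x\,\omega(\sigma^1_x),\qquad(\sigma^2_x,\sigma^3_x)=-2i\lambda_x\ne0 .
\]
By the Cauchy--Schwarz inequality, $\omega(\sigma^1_x)\ne0$ at every site.

Suppose that $\omega$ factorizes across $\Gamma\ne\emptyset,\Zd$. Choose $x\in\Gamma$ with a neighbor $y\notin\Gamma$. Put $a=\sigma^2_x-\omega(\sigma^2_x)$ and $b=\sum_zJ_{xz}[\sigma^3_z-\omega(\sigma^3_z)]$, where $z$ runs over the neighbors of $x$ outside $\Gamma$. The operator $[H,b]$ is supported outside $\Gamma$, and $[H,a]$ equals $-2i\sigma^1_xb$ plus an operator supported in $\Gamma$. Stationarity and factorization therefore give
\[
0=\omega([H,ab])=-2i\,\omega(\sigma^1_x)\,\omega(b^2).
\]
Thus $\omega(b^2)=0$, which implies $\omega([b,\sigma^2_y])=0$. But $[b,\sigma^2_y]=-2iJ_{xy}\sigma^1_y$ has nonzero expectation. This contradiction shows that Theorem~\ref{thm:ham}(b) applies. \eop

The corollary holds in ordered and disordered phases and at critical points, and it allows frustrated or random couplings.

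\section{Extensivity in spin and bosonic systems}

We return to the choice of entropy. A ground state of a finite-range spin Hamiltonian is called \emph{gapped} if, for some $\Delta>0$ and all local $a$,
\begin{equation}\label{eq:gap}
\omega(a^\dagger[H,a])\ge\Delta\big[\omega(a^\dagger a)-|\omega(a)|^2\big].
\end{equation}
It is known that a gap makes the entanglement spectrum narrow \cite{AHS,OAI}. Our lower bound shows that its width is negligible compared with its mean.

\begin{theorem}\label{thm:ext}
Let $\omega$ be an entangled homogeneous state in dimension $d\ge2$.

(a) For $q<1$, $S_{q,\delta}(\Lambda_L)\ge\exp(cL^{d-1})$ for large $L$, with $c>0$. For $q>1$, $S_{q,\delta}$ is bounded. Extensivity is possible only if $q=1$ and $1\le\delta\le d/(d-1)$.

(b) Suppose also that $\omega$ is a gapped ground state with $S(\Lambda_L)=O(L^{d-1})$, or that $R_{q'}(\Lambda_L)=O(L^{d-1})$ for some $q'<1$. Then $S_{q,\delta}$ is extensive if and only if
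\begin{equation}
q=1,\qquad\delta=\frac{d}{d-1}.
\end{equation}
\end{theorem}

\pf Let $s$ take the value $-\ln p_i$ with probability $p_i$. Then $S=\langle s\rangle$ and $S_{q,\delta}=\langle(\ln_qe^s)^\delta\rangle$. By Theorem~\ref{thm:mixed}, $S\ge cL^{d-1}$ for large $L$.

(a) For $q>1$ we have $\ln_qe^s\le1/(q-1)$. For $q<1$ there are $c_1,c_2>0$ with $(\ln_qe^s)^\delta\ge c_1e^{(1-q)\delta s}-c_2$ for all $s\ge0$. Jensen's inequality gives
\[
S_{q,\delta}\ge c_1e^{(1-q)\delta S}-c_2 .
\]
For $q=1$ and $\delta<1$, Jensen's inequality and subadditivity give $S_{1,\delta}\le S^\delta=O(L^{d\delta})$. For $q=1$ and $\delta\ge1$, we have $S_{1,\delta}\ge S^\delta\ge c^\delta L^{(d-1)\delta}$. These bounds prove (a).

(b) By (a) and its proof, it suffices to show that $S_{1,\delta}=O(L^{(d-1)\delta})$ for $1\le\delta\le2$. In the gapped case, put $a=\rho_A^{u/2}$ in Eq.~(\ref{eq:gap}). The bracket is then the variance of $e^{-us/2}$. Use Eq.~(\ref{eq:energy}), divide by $u^2$, and let $u\to0$. This gives
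\begin{equation}
\langle s^2\rangle-S^2\le4g|\partial A|/\Delta .
\end{equation}
For $A=\Lambda_L$ the right side is $o(S^2)$. Hence $S^\delta\le S_{1,\delta}\le\langle s^2\rangle^{\delta/2}=[1+o(1)]S^\delta$.

In the other case, $\langle e^{(1-q')s}\rangle=e^{(1-q')R_{q'}}$. By Markov's inequality, $s$ exceeds $R_{q'}+t$ with probability at most $e^{-(1-q')t}$. Therefore $\langle s^\delta\rangle^{1/\delta}\le R_{q'}+\text{const}$. \eop

The assumption of entanglement is necessary. Carrasco \emph{et al.} \cite{Carrasco} found an extensive $S_q$ in $\mathrm{su}(m+1)$ Dicke states with $m\ge3$ (see also Ref.~\cite{CAD}). These are ground states of nearest-neighbor ferromagnets on any lattice, and their thermodynamic limits are mixtures of product states. Theorem~\ref{thm:ext} shows that every homogeneous example in $d\ge2$ must be unentangled, as these are.

For planar spin systems, the upper bound needed in part (b) is supplied by Theorem 1.1 of the preprint \cite{OAI}. It states that a unique ground state with gap $\Delta$, of a finite-range Hamiltonian on a finite induced subgraph of $\mathbb Z^2$, has $S(A)\le C|\partial A|$ for all $A$. The constant depends only on $r$, $J$, $\Delta$ and the local dimension. The next corollary is our only result that depends on that theorem.

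\begin{corollary}\label{cor:2d}
Let $H$ be a translation-invariant finite-range spin Hamiltonian on $\mathbb Z^2$ whose restrictions to growing squares have unique ground states and a uniform gap. In every entangled homogeneous limit of these states, $S_{1,2}=\Tr\rho_A\ln^2\rho_A$ is the only extensive member of the family $S_{q,\delta}$. If $H$ also satisfies the hypothesis of Theorem~\ref{thm:ham}(a) or of Corollary~\ref{cor:unique}, the composable entropy $R_q^2$ is extensive for every $1\le q\le\infty$.
\end{corollary}

\pf Equation~(\ref{eq:gap}) and the bound of Ref.~\cite{OAI} pass to the limit, so Theorem~\ref{thm:ext}(b) applies. For the second statement, use $cL\le R_\infty\le R_q\le S\le4CL$. \eop

Finally, consider the 2D bosonic system of Ref.~\cite{CT},
\begin{equation}
H=\frac12\sum_x\big(\pi_x^2+\nu^2\phi_x^2\big)+\frac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2 ,
\end{equation}
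with self-frequency $\nu\ge0$. Its vacuum is a pure homogeneous Gaussian state. The one-site entropy is finite even at $\nu=0$, because $1/|k|$ is integrable in two dimensions. The vacuum is not a product, because the dispersion relation is not constant. By Theorem~\ref{thm:ext}(a), no $S_q$ with $q\ne1$ is extensive, for any $\nu$. For $\nu>0$ this can also be deduced from the lower bound of Ref.~\cite{PEDC}.

For $\nu>0$, Cramer \emph{et al.} \cite{CEPD} proved that the logarithmic negativity of a region is at most $C|\partial A|$, uniformly in the size of the lattice. In a pure state the logarithmic negativity equals $R_{1/2}$. The bound passes to the infinite lattice because $\Tr\rho_A^{1/2}$ is lower semicontinuous. By Theorem~\ref{thm:ext}(b), the extensive entropy of this system is $S_{1,2}$.

The index $q\simeq0.87$ reported in Ref.~\cite{CT} therefore cannot persist as $L\to\infty$. A heuristic argument suggests how it arises. If $R_q\simeq\alpha L$, the logarithmic slope $d\ln S_q/d\ln L$ equals $y/(1-e^{-y})$, where $y=(1-q)\alpha L$. This slope passes through $2$ near $y=1.6$. A fit over a limited range of sizes will then find an apparently extensive index, with $1-q$ of order $1/L$.

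\section{Final Remarks}

In two or more dimensions, the boundary area sets the smallest possible order of growth for the entropy of an entangled homogeneous state. For ground states of spin Hamiltonians it does so for every R\'enyi entropy, unless the Hamiltonian admits an exactly factorizing ground state. These statements require no gap and no solvability.

They also explain why the mechanism found by Caruso and Tsallis is special to chains. An extensive $S_q$ with $q<1$ needs a logarithmic von Neumann entropy. When $d=1$ the boundary of a block consists of two points, and our bounds leave room for this. When $d\ge2$ they leave room for it only in unentangled states. Under the conditions of Theorem~\ref{thm:ext}(b), extensivity is restored by the exponent $\delta=d/(d-1)$, as Tsallis and Cirto expected, and by no other choice of $(q,\delta)$.

The results have three limitations. The constants in Theorems~\ref{thm:pure} and \ref{thm:ham} come from compactness and are not explicit. Our positive statements on extensivity are two-sided bounds, and do not assert that the entropy per site converges. Lattice fermions, whose odd operators anticommute, are not treated.

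\end{document}
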